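\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}

\title[The $F_{\infty}$ criterion for locally defined groups]{A short proof of the $F_{\infty}$ criterion for locally defined groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inverse semigroup $S$ of partial bijections of a set $X$ determines a group $\Gamma_{S}$, whose elements are the permutations of $X$ that are assembled from finitely many members of $S$. Farley and Hughes found a sufficient condition for $\Gamma_{S}$ to have type $F_{\infty}$. It applies to Thompson's group $V$, the Brin-Thompson groups, and R\"{o}ver's group.

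We give a short proof of their theorem. It takes place in the directed set of vertices, and uses no Stein complex, no nerve theorem, and no induction on the degree of connectivity. The proof also works under a weaker hypothesis, which is satisfied by the groups $QV$ and $2QV$.
\end{abstract}

\subjclass[2010]{Primary 20F65, 20J05; Secondary 20M18}

\keywords{finiteness properties, locally defined groups, order complexes}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

The subject of this paper is a criterion for a group to have type $F_{\infty}$. Recall that \emph{type $F_{n}$} means having a classifying space with finitely many cells in dimensions up to $n$, and that \emph{type $F_{\infty}$} means having type $F_{n}$ for every $n$.

Brown and Geoghegan \cite{BG} established type $F_{\infty}$ for Thompson's group $F$. Brown \cite{Brown} then treated $T$, $V$, and their relatives by letting each group act on a directed set, filtering that set by rank, and showing that the descending links become highly connected. Stein \cite{Stein} replaced the order complex of the directed set by a smaller complex made of ``elementary'' intervals, and this has since become the usual first step. The Brin-Thompson groups $nV$ illustrate why: an analysis of the whole directed set settled the cases $n=2,3$ \cite{KMN}, while the general case was proved with a Stein complex \cite{FMWZ}. General criteria in the languages of operads and of categories are due to Thumann \cite{Thumann}, Witzel \cite{Witzel}, and Li \cite{Li}.

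Farley and Hughes \cite{FH} proved such a criterion for the group $\Gamma_{S}$ that is locally determined by an inverse semigroup $S$. Their main theorem \cite[Theorem 8.2]{FH} starts with an $S$-structure that has finitely many domain types and whose structure groups have type $F_{\infty}$. It says that $\Gamma_{S}$ has type $F_{\infty}$ if there is an expansion scheme $\mathcal{E}$ that is $n$-connected for all $n$, is rich in contractions, and has finite sets $\mathcal{E}(b)$. Their proof constructs a Stein complex $\Delta^{\mathcal{E}}$ and shows that it is contractible. Each descending link is then covered by ``partitioned'' links, these are decomposed as joins, and the Nerve Theorem is applied in an induction on $n$. Farley \cite{Farley} has streamlined and extended the theory by means of expansion sets. His version retains the complex, the cover, and the Nerve Theorem.

Our aim is to prove the theorem without any of these. We stay in the directed set $\mathcal{V}$, which is automatically contractible. An element $v \in \mathcal{V}$ is a finite set of pieces, and one moves down in $\mathcal{V}$ by contracting several pieces to one. Fix a large number of disjoint contractions of $v$. The descending link $\mathcal{V}_{<v}$ is highly connected for the following reasons.
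\begin{enumerate}
\item The elements $u<v$ that are compatible with at least one of the fixed contractions form a contractible set.
\item Any other $u<v$ interferes with all of the fixed contractions, so it is far from $v$.
\item If $u$ is far from $v$, then the open interval between $u$ and $v$ is highly connected. Adding $u$ to the set in (1) therefore has no effect on homotopy in low dimensions.
\end{enumerate}
Propositions \ref{prop:intervals} and \ref{prop:links} carry this out. The rest is a routine check that the sublevel sets of $\mathcal{V}$ are already cocompact and have good stabilizers. Beyond basic homotopy theory and the basic properties of type $F_{n}$, we quote only the simplest case of Brown's criterion (Theorem \ref{thm:Brown}). No result of \cite{FH} is assumed in the proof.

Several of the ingredients are old. The contractibility of non-elementary open intervals is the means by which Stein \cite{Stein} and Brown \cite{Brown2} pass to a smaller complex; here the same phenomenon is used inside the descending link. Fixing one large family of disjoint contractions is the idea behind the grounded flag complexes of Belk and Forrest \cite{BF} (see also \cite{BM}). In \cite{FMWZ}, a descending link is built up by Morse theory from a subcomplex, whose connectivity comes from that of matching complexes. To our knowledge, what is new is the argument (1)--(3), which reduces descending links directly to intervals.

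The theorem of Farley and Hughes appears below as Corollary \ref{cor:FH}. We deduce it from Theorem \ref{thm:main}, which treats one $n$ at a time and asks only that vertices of large rank admit many disjoint contractions. This costs no extra work. It covers the group $QV$, which needs a separate induction in \cite{FH}, and the group $2QV$, whose finiteness properties are left open in \cite[Remark 8.13]{FH}.

The paper is arranged as follows. Section \ref{sec:posets} contains three standard lemmas about partially ordered sets. Section \ref{sec:setup} recalls the setting of \cite{FH} and proves the elementary facts that we need from it. Section \ref{sec:conn} is the core of the argument, and a reader who knows \cite{FH} can go there directly from Section \ref{sec:posets}. Section \ref{sec:fin} contains the theorem and the examples. Numbered references to \cite{FH} follow the arXiv version of October 2020.

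\section{Combinatorial preliminaries} \label{sec:posets}

Subsection \ref{sub:order} fixes notation. Subsection \ref{sub:morse} proves the Morse lemma that is our main tool, and applies it to products.

\subsection{Order complexes} \label{sub:order}

\begin{convention} (notation for posets)
The \emph{order complex} $\Delta(P)$ of a partially ordered set (poset) $P$ has the finite non-empty chains of $P$ as its simplices. Topological statements about $P$ refer to $\Delta(P)$. Every space is $(-2)$-connected, and $(-1)$-connected means non-empty.

We write $P_{<x} = \{ y \in P \mid y<x \}$, and define $P_{>x}$, $P_{\geq x}$, and the closed interval $[x,y]$ in the same manner. If $A$ has a least element $0$ and a greatest element $1 \neq 0$, then $A^{\circ} = A - \{0,1\}$. In particular, $[x,y]^{\circ}$ is the open interval.
\end{convention}

\begin{lemma} \label{lem:cone} (conical contraction \cite{Quillen})
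Let $c: P \rightarrow P$ be order-preserving and let $z \in P$. If $x \leq c(x) \geq z$ for all $x$, or if $x \geq c(x) \leq z$ for all $x$, then $P$ is contractible.
\end{lemma}

\begin{proof}
Order-preserving maps $f \leq g$ are homotopic. So $c$ is homotopic both to the identity and to a constant.
\end{proof}

\subsection{A Morse lemma} \label{sub:morse}

The next lemma is a form of the Morse lemma of Bestvina and Brady \cite{BB}. A function $h$ as in its statement exists whenever the chains of $P$ have bounded length: let $h(x)$ be the greatest length of a chain with least element $x$.

\begin{lemma} \label{lem:morse} (building a poset from a subposet)
Let $P$ be a poset that admits a strictly order-reversing function $h: P \rightarrow \{0,1,2,\ldots\}$. Let $Q \subseteq P$ and $n \geq 0$. Suppose that, for each $x \in P-Q$, at least one of $Q_{<x}$ and $P_{>x}$ is $(n-1)$-connected. Then:
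\begin{enumerate}
\item $P$ is $(n-1)$-connected if and only if $Q$ is;
\item if $Q$ is $n$-connected, then so is $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the elements of $P-Q$ to $Q$ in stages, in order of increasing $h$. The elements added at one stage are pairwise incomparable. When $x$ is added, everything above $x$ is present, and the elements present below $x$ are those of $Q$. Adding $x$ therefore attaches a cone along the join $\Delta(Q_{<x}) \ast \Delta(P_{>x})$. This join is $(n-1)$-connected, because one of its factors is. So, up to homotopy, $\Delta(P)$ is obtained from $\Delta(Q)$ by attaching cells of dimension at least $n+1$. Both statements follow.
\end{proof}

The following is a consequence of a formula of Quillen and Walker \cite{Quillen, Walker}, but a direct proof is just as quick.

\begin{lemma} \label{lem:product} (a factor raises connectivity)
Let $A$ and $B$ be posets with chains of bounded length, each having a least element $0$ and a greatest element $1 \neq 0$. Let $n \geq -1$. If $A^{\circ}$ is $(n-1)$-connected, then $(A \times B)^{\circ}$ is $n$-connected.
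\end{lemma}

\begin{proof}
The poset $P = (A \times B)^{\circ}$ contains $(1,0)$, so we may assume $n \geq 0$. The subposet $Q = \{ (a,b) \in P \mid b<1 \}$ is contractible by Lemma \ref{lem:cone}, since $(a,b) \leq (1,b) \geq (1,0)$. Let $x = (a',1) \in P-Q$. If $a'>0$, then $Q_{<x}$ is contractible, since $(a,b) \leq (a',b) \geq (a',0)$. If $a'=0$, then $P_{>x} \cong A^{\circ}$. Now apply Lemma \ref{lem:morse}(2).
\end{proof}

\section{$S$-structures, pseudovertices, and expansion schemes} \label{sec:setup}

The definitions and facts in this section are due to Farley and Hughes \cite{FH}, and we include proofs for completeness. We list only those axioms that we use. Every $S$-structure or expansion scheme in the sense of \cite{FH} is therefore one in the sense below.

\subsection{The group $\Gamma_{S}$ and $S$-structures}

\begin{convention} (the group $\Gamma_{S}$)
Fix a set $X$ and a set $S$ of bijections between subsets of $X$ that contains the empty map and is closed under inversion and composition of partial maps. A \emph{domain} is a non-empty set that is the domain of a member of $S$. If $D$ and $E$ are domains, then $\id_{D}$, $\id_{E}$, and their composition lie in $S$, so $D \cap E$ is a domain or is empty. As in \cite{FH}, we assume that $X$ has a finite partition into domains.

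Let $\widehat{S}$ be the set of finite unions of members of $S$ with pairwise disjoint domains and pairwise disjoint images. It is closed under inversion, composition, and restriction to domains. The members of $\widehat{S}$ that are permutations of $X$ form the group $\Gamma_{S}$.
\end{convention}

\begin{definition} \label{def:structure} ($S$-structure; domain type)
An \emph{$S$-structure} $(\mathbb{S},\mathbb{P})$ consists of a set $\mathbb{S}(D,E) \subseteq S$ of bijections $D \rightarrow E$ for each pair of domains, and a set $\mathbb{P}(D)$ of finite partitions of $D$ into domains, called \emph{patterns}, for each domain $D$. We require:
\begin{enumerate}
\item (groupoid) the sets $\mathbb{S}(D,E)$ together contain all the maps $\id_{D}$, and are closed under inverses and under compositions $D \rightarrow E \rightarrow F$;
\item (restriction) if $E \subseteq D$ are domains, then the non-empty intersections of $E$ with the members of a pattern of $D$ form a pattern of $E$;
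\item (cofinality) each finite partition of $D$ into domains is refined by a pattern of $D$;
\item (generation) if $f \in \widehat{S}$ has domain $D$, then there is a pattern $\mathcal{P}$ of $D$ such that $f|_{E} \in \mathbb{S}(E,f(E))$ for all $E \in \mathcal{P}$.
\end{enumerate}
Domains $D$ and $E$ have the same \emph{domain type} if $\mathbb{S}(D,E) \neq \emptyset$.
\end{definition}

\subsection{The directed set of vertices}

\begin{definition} (pseudovertex; vertex; rank)
Consider pairs $(f,D)$, where $D$ is a domain and $f \in \widehat{S}$ has domain $D$. Identify $(f,D)$ with $(fh,E)$ for every $h \in \mathbb{S}(E,D)$, and let $\mathcal{B}$ be the set of classes $[f,D]$. The \emph{image} of $b = [f,D]$ is $\im(b) = f(D)$, and the \emph{type} of $b$ is the domain type of $D$. We abbreviate $[f|_{E},E]$ to $[f,E]$.

A \emph{pseudovertex} is a finite set $v \subseteq \mathcal{B}$ whose members have pairwise disjoint images. (It is harmless to allow $v = \emptyset$.) The union of these images is $\im(v)$, and the cardinality $|v|$ is the \emph{rank} of $v$. We call $v$ a \emph{vertex} if $\im(v) = X$. Two pseudovertices have the same \emph{type} if there is a type-preserving bijection between them. The sets of pseudovertices and of vertices are denoted by $\mathcal{PV}$ and $\mathcal{V}$.
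\end{definition}

\begin{definition} (expansion; the action)
To perform an \emph{expansion} of $v$, choose $b \in v$, a representative $(f,D)$ of $b$, and a pattern $\mathcal{P} \neq \{D\}$ of $D$, and replace $b$ by the classes $[f,E]$, $E \in \mathcal{P}$. We write $u \leq v$ if a finite, possibly empty, sequence of expansions leads from $u$ to $v$. Expansions preserve the image and raise the rank. So $\leq$ is a partial order, and the chains below a given $v$ have bounded length.

If $s \in \widehat{S}$ is defined on $f(D)$, we put $s \cdot [f,D] = [sf,D]$. In this way $s$ acts on all pseudovertices whose images lie in its domain. It preserves rank and type, and it takes expansions to expansions. In particular, $\Gamma_{S}$ acts on the poset $\mathcal{V}$.
\end{definition}

\begin{lemma} \label{lem:local} (the order is a product)
If a pseudovertex $u$ is the disjoint union of $q_{1}, \ldots, q_{m}$, then taking unions defines an isomorphism of posets
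\[ \mathcal{PV}_{\geq q_{1}} \times \dots \times \mathcal{PV}_{\geq q_{m}} \rightarrow \mathcal{PV}_{\geq u}. \]
\end{lemma}

\begin{proof}
An expansion replaces a single member by others whose images partition its image. So, if $q'_{i} \geq q_{i}$ for all $i$, a sequence of expansions of $q'_{1} \cup \dots \cup q'_{m}$ is the same thing as an interleaving of sequences of expansions of the $q'_{i}$. The $i$th part of the outcome can be recovered as the set of members whose images lie in $\im(q_{i})$.
\end{proof}

\begin{lemma} \label{lem:directed} (directedness)
The poset $\mathcal{V}$ is non-empty and directed, and hence contractible.
\end{lemma}

\begin{proof}
Each finite partition $\mathcal{P}$ of $X$ into domains gives a vertex $v(\mathcal{P}) = \{ [\id,D] \mid D \in \mathcal{P} \}$. If $f|_{E} \in \mathbb{S}(E,f(E))$, then $[f,E] = [\id,f(E)]$. So, by generation, every vertex has an upper bound of the form $v(\mathcal{P})$.

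Let $\mathcal{P}_{1}$ and $\mathcal{P}_{2}$ be two such partitions. By cofinality, they have a common refinement $\mathcal{P}_{3}$ that induces a pattern on each member of $\mathcal{P}_{1}$. Likewise, $\mathcal{P}_{3}$ has a refinement $\mathcal{P}_{4}$ that induces a pattern on each member of $\mathcal{P}_{2}$. By restriction, $\mathcal{P}_{4}$ also induces a pattern on each member of $\mathcal{P}_{3}$. Thus $v(\mathcal{P}_{1}) \leq v(\mathcal{P}_{3}) \leq v(\mathcal{P}_{4}) \geq v(\mathcal{P}_{2})$, and $\mathcal{V}$ is directed. It is contractible because every finite subcomplex of $\Delta(\mathcal{V})$ lies in a cone.
\end{proof}

\begin{lemma} \label{lem:orbits} (orbits and stabilizers)
Let $v = \{ [f_{1},D_{1}], \ldots, [f_{m},D_{m}] \}$ be a pseudovertex of rank $m$.
\begin{enumerate}
\item If $w$ has the same type as $v$, then $s \cdot v = w$ for some bijection $s: \im(v) \rightarrow \im(w)$ in $\widehat{S}$.
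\item If $v$ is a vertex, then its stabilizer in $\Gamma_{S}$ has a subgroup of finite index isomorphic to $\prod_{i} \mathbb{S}(D_{i},D_{i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose representatives so that $w = \{ [g_{1},D_{1}], \ldots, [g_{m},D_{m}] \}$, and let $s = \bigcup_{i} g_{i}f_{i}^{-1}$. For (2), take the subgroup that fixes every member of $v$. It consists of the maps $\bigcup_{i} f_{i}h_{i}f_{i}^{-1}$ with $h_{i} \in \mathbb{S}(D_{i},D_{i})$.
\end{proof}

\subsection{Expansion schemes}

\begin{definition} \label{def:scheme} (expansion scheme; $n$-connectedness)
An \emph{expansion scheme} $\mathcal{E}$ assigns to each $b \in \mathcal{B}$ a set $\mathcal{E}(b) \subseteq \mathcal{PV}_{\geq \{b\}}$ containing $\{b\}$, such that $\mathcal{E}(s \cdot b) = s \cdot \mathcal{E}(b)$ whenever $s \in \widehat{S}$ is defined on $\im(b)$. The scheme is \emph{$n$-connected} if the poset
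\[ L(b,w) = \{ e \in \mathcal{E}(b) \mid \{b\} < e \leq w \} \]
is $(n-1)$-connected for all $b \in \mathcal{B}$ and all pseudovertices $w > \{b\}$. (The order complex of $L(b,w)$ is the link that appears in \cite[Definition 6.6]{FH}.)
\end{definition}

\begin{definition} (contracting pseudovertex; rich in contractions)
A pseudovertex is \emph{contracting} if, for some $b \in \mathcal{B}$, it has the same type as a member of $\mathcal{E}(b)$ other than $\{b\}$. The scheme is \emph{rich in contractions} if, for some constant $C_{1}$, every pseudovertex of rank at least $C_{1}$ has a contracting subset.
\end{definition}

\begin{remark} \label{rem:constant}
Lemma \ref{lem:orbits}(1) and the invariance of $\mathcal{E}$ have two immediate consequences.
\begin{enumerate}
\item If $p$ is contracting, then $\{b\} < p$ for some $b \in \mathcal{B}$.
\item If there are finitely many domain types and each $\mathcal{E}(b)$ is finite, then there is an integer $C$ such that every member of every $\mathcal{E}(b)$ has rank at most $C$. Indeed, the ranks that occur in $\mathcal{E}(b)$ depend only on the type of $b$.
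\end{enumerate}
\end{remark}

\section{Connectivity of intervals and descending links} \label{sec:conn}

Subsection \ref{sub:intervals} shows that long open intervals are highly connected, and Subsection \ref{sub:links} deduces the same for descending links.

\begin{convention} \label{conv:standing}
In this section, $n \geq 0$, the expansion scheme $\mathcal{E}$ is $n$-connected, and every member of every $\mathcal{E}(b)$ has rank at most $C$.
\end{convention}

\subsection{Long intervals} \label{sub:intervals}

We measure the distance from $u$ up to $v$ by the size of the set difference $v-u$.

\begin{proposition} \label{prop:intervals} (connectivity of long intervals)
If $u<v$ and $|v-u| > (n+1)C$, then $[u,v]^{\circ}$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}, $v$ is the disjoint union of pseudovertices $w_{b} \geq \{b\}$, for $b \in u$, and
\[ [u,v] \cong \prod_{b \in u} \, [\{b\}, w_{b}]. \]
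Discard the factors with $w_{b} = \{b\}$. The remaining $w_{b}$ cover $v-u$. So either at least $n+2$ factors remain, or some $w_{b}$ has rank greater than $C$.

In the first case, start with one factor, whose open interval is $(-2)$-connected. By Lemma \ref{lem:product}, each further factor raises the connectivity by one, so $[u,v]^{\circ}$ is $(n-1)$-connected.

In the second case, it is enough, again by Lemma \ref{lem:product}, to show that $P = [\{b\},w_{b}]^{\circ}$ is $(n-1)$-connected. Let $Q = P \cap \mathcal{E}(b)$. Since $w_{b} \notin \mathcal{E}(b)$, we have $Q = L(b,w_{b})$. In the same way, $Q_{<x} = L(b,x)$ for each $x \in P-Q$. All of these posets are $(n-1)$-connected by hypothesis, and Lemma \ref{lem:morse}(1) applies.
\end{proof}

\subsection{The descending link} \label{sub:links}

\begin{proposition} \label{prop:links} (connectivity of the descending link)
If a vertex $v$ has pairwise disjoint contracting subsets $p_{1}, \ldots, p_{N}$, where $N > (n+1)C$, then $\mathcal{V}_{<v}$ is $n$-connected.
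\end{proposition}

\begin{proof}
Let $P = \mathcal{V}_{<v}$. By Remark \ref{rem:constant}(1), we can choose $b_{i} \in \mathcal{B}$ with $\{b_{i}\} < p_{i}$. Define
\[ Q_{i} = \{ u \in P \mid u \text{ has a subset } q \geq \{b_{i}\} \}, \qquad Q = Q_{1} \cup \dots \cup Q_{N}. \]

We first show that $Q$ is contractible. For $u \in Q_{i}$, the subset $q$ is unique, since its image must be $\im(b_{i})$. Put
\[ c_{i}(u) = (u-q) \cup \{b_{i}\}, \qquad z_{i} = (v-p_{i}) \cup \{b_{i}\}. \]
By Lemma \ref{lem:local}, a vertex above $u$ is obtained by expanding $q$ and $u-q$ separately. It follows that $Q_{i}$ is upward closed in $P$, that $c_{i}: Q_{i} \rightarrow Q_{i}$ preserves order, and that
\[ u \geq c_{i}(u) \leq z_{i}. \]
The images of $b_{1}, \ldots, b_{N}$ are disjoint. So, for every $j$, the set $Q_{i} \cap Q_{j}$ contains $z_{i}$ and is mapped into itself by $c_{i}$. Lemma \ref{lem:cone} now shows that $Q_{i}$ is contractible and, for $i \geq 2$, that $Q_{i} \cap (Q_{1} \cup \dots \cup Q_{i-1})$ is contractible. A chain lies in $Q_{j}$ as soon as its least element does, so
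\[ \Delta(Q_{1} \cup \dots \cup Q_{i}) = \Delta(Q_{1} \cup \dots \cup Q_{i-1}) \cup \Delta(Q_{i}). \]
A union of two contractible complexes with contractible intersection is contractible. Adding the $Q_{i}$ one at a time, we conclude that $Q$ is contractible.

Now let $u \in P-Q$. None of the disjoint sets $p_{i}$ is contained in $u$, so $|v-u| \geq N$. By Proposition \ref{prop:intervals}, $P_{>u} = [u,v]^{\circ}$ is $(n-1)$-connected. Lemma \ref{lem:morse}(2) shows that $P$ is $n$-connected.
\end{proof}

\section{Finiteness properties of the groups $\Gamma_{S}$} \label{sec:fin}

Let $\mathcal{V}(k)$ be the poset of vertices of rank at most $k$. Subsection \ref{sub:action} describes the action of $\Gamma_{S}$ on $\Delta(\mathcal{V}(k))$. The theorem is proved in Subsection \ref{sub:main}, and Subsection \ref{sub:examples} gives examples.

\subsection{The action on sublevel sets} \label{sub:action}

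Type $F_{n}$ is preserved by finite direct products and by passage to subgroups and overgroups of finite index; see \cite[Chapter 7]{Geoghegan}. We also use the following standard result.

\begin{theorem} \label{thm:Brown} (Brown \cite[Propositions 1.1 and 3.1]{Brown})
Let $n \geq 1$. Suppose that a group $G$ acts simplicially on an $(n-1)$-connected simplicial complex, with finitely many orbits of simplices and with simplex stabilizers of type $F_{n}$. Then $G$ has type $F_{n}$. \qed
\end{theorem}

\begin{proposition} \label{prop:action} (cocompactness and stabilizers)
Suppose that there are finitely many domain types, that each group $\mathbb{S}(D,D)$ has type $F_{n}$, and that there is a $0$-connected expansion scheme $\mathcal{E}$ with every $\mathcal{E}(b)$ finite. Then, for each $k$, the action of $\Gamma_{S}$ on $\Delta(\mathcal{V}(k))$ has finitely many orbits of simplices, and the simplex stabilizers have type $F_{n}$.
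\end{proposition}

\begin{proof}
Let $u<v$ be vertices. Since the posets $L(b,w)$ are non-empty, Lemma \ref{lem:local} shows that $v \geq (u - \{b\}) \cup e$ for some $b \in u$ and some $e \in \mathcal{E}(b)$ other than $\{b\}$. For a given $u$, there are finitely many vertices $(u - \{b\}) \cup e$ of this form, and all have greater rank than $u$. By induction on $k-|u|$, only finitely many members of $\mathcal{V}(k)$ lie above $u$.

Each $u \in \mathcal{V}(k)$ is thus the least vertex of finitely many simplices of $\Delta(\mathcal{V}(k))$. By Lemma \ref{lem:orbits}(1), there are finitely many orbits in $\mathcal{V}(k)$, and hence finitely many orbits of simplices. Moreover, the stabilizer of a simplex has finite index in the stabilizer of its least vertex, which has type $F_{n}$ by Lemma \ref{lem:orbits}(2).
\end{proof}

\subsection{Sufficient conditions for type $F_{n}$ and type $F_{\infty}$} \label{sub:main}

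\begin{theorem} \label{thm:main} (groups of type $F_{n}$)
Let $n \geq 1$. Suppose that the $S$-structure $(\mathbb{S},\mathbb{P})$ has finitely many domain types and that each group $\mathbb{S}(D,D)$ has type $F_{n}$. Suppose that there is an expansion scheme $\mathcal{E}$ with the following properties:
\begin{enumerate}
\item $\mathcal{E}$ is $(n-1)$-connected;
\item for each $N$, every vertex of sufficiently large rank has $N$ pairwise disjoint contracting subsets;
\item every $\mathcal{E}(b)$ is finite.
\end{enumerate}
Then $\Gamma_{S}$ has type $F_{n}$.
\end{theorem}

\begin{proof}
By (1), (3), and Remark \ref{rem:constant}(2), Convention \ref{conv:standing} holds with $n-1$ in place of $n$. By (2) and Proposition \ref{prop:links}, there is $k$ such that $\mathcal{V}_{<v}$ is $(n-1)$-connected for every vertex $v$ of rank greater than $k$. Apply Lemma \ref{lem:morse}(1) to $\mathcal{V}$ with the opposite order, taking $h$ to be the rank and $Q = \mathcal{V}(k)$. Since $\mathcal{V}$ is contractible (Lemma \ref{lem:directed}), $\mathcal{V}(k)$ is $(n-1)$-connected. Proposition \ref{prop:action} and Theorem \ref{thm:Brown} complete the proof.
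\end{proof}

\begin{corollary} \label{cor:FH} (the theorem of Farley and Hughes \cite[Theorem 8.2]{FH})
Suppose that the $S$-structure $(\mathbb{S},\mathbb{P})$ has finitely many domain types and that each group $\mathbb{S}(D,D)$ has type $F_{\infty}$. Suppose that there is an expansion scheme $\mathcal{E}$ that is $n$-connected for all $n$, is rich in contractions, and has every $\mathcal{E}(b)$ finite. Then $\Gamma_{S}$ has type $F_{\infty}$.
\end{corollary}

\begin{proof}
Contracting pseudovertices have rank at most $C$, by Remark \ref{rem:constant}(2). From a vertex of rank at least $C_{1} + (N-1)C$, we can therefore remove $N$ contracting subsets, one after another. So Theorem \ref{thm:main} applies for every $n$.
\end{proof}

\subsection{Examples} \label{sub:examples}

Condition (2) of Theorem \ref{thm:main} concerns vertices only, whereas richness in contractions concerns all pseudovertices. The difference matters in the next two examples. In both, we take the $S$-structure and the expansion scheme from \cite{FH}.

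\begin{example} \label{ex:QV} (the group $QV$)
Let $X$ be the set of finite binary strings, and let $T_{\omega}$ be the set of strings that begin with $\omega$. Let $S$ consist of the prefix replacements $T_{\omega} \rightarrow T_{\omega'}$, the bijections between singletons, and the empty map. Then $\Gamma_{S} = QV$. Call the division of $T_{\omega}$ into $T_{\omega 0}$, $T_{\omega 1}$, and $\{\omega\}$ a \emph{cut}. In the $S$-structure used in \cite{FH}, the groups $\mathbb{S}(D,D)$ are trivial, there are two domain types (trees and singletons), and every expansion is a sequence of cuts. By \cite[Proposition 6.21]{FH}, there is a scheme that is $n$-connected for all $n$, has finite sets $\mathcal{E}(b)$, and includes every cut.

A cut does not change the number of trees minus the number of singletons. Since $\mathcal{V}$ is directed, this difference is constant on $\mathcal{V}$, and it equals $1$ at $\{[\id,X]\}$. A vertex of rank greater than $4N$ therefore has at least $2N$ members of each type, and so contains $N$ disjoint contracting triples. Theorem \ref{thm:main} shows that $QV$ has type $F_{\infty}$, as was proved in \cite{AAF}.
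\end{example}

\begin{example} (the group $2QV$)
Let $X$ and $S$ be as in Example \ref{ex:QV}. The group $2QV$ is the group locally determined by the product action of $S \times S$ on $X^{2}$. We use the structure of \cite[Definition 4.32]{FH}. Its groups $\mathbb{S}(D,D)$ are trivial, and every expansion is a sequence of cuts, each made in one coordinate. By \cite[Proposition 6.23]{FH}, there is again a scheme that is $n$-connected for all $n$, has finite sets $\mathcal{E}(b)$, and includes every cut.

There are four domain types $ij$, with $i,j \in \{0,1\}$, where $1$ stands for a tree factor and $0$ for a singleton factor. Let $a_{ij}$ count the members of type $ij$ in a vertex $v$. A cut replaces a member by two of the same type and one whose type has a $1$ changed to a $0$. As in Example \ref{ex:QV}, it follows that
\[ (a_{11} + a_{00}) - (a_{10} + a_{01}) = 1. \]
If $|v| > 8N$, then one of the types $11$, $00$ and one of the types $10$, $01$ each occur at least $2N$ times. These two types differ in exactly one coordinate, so $v$ contains $N$ disjoint contracting triples. By Theorem \ref{thm:main}, $2QV$ has type $F_{\infty}$.
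\end{example}

\begin{remark} (what the longer proofs provide)
For a scheme that is rich in contractions, our argument makes the descending links $n$-connected from rank $(n+1)C^{2} + C_{1}$ onward. The corresponding bound in \cite{FH} is $(2n+2)C + C_{1}$, which is better when $C>2$. The complexes $\Delta^{\mathcal{E}}$ are also smaller than $\Delta(\mathcal{V})$ and are of interest in their own right. Finally, the framework of \cite{Farley} covers $F$-like and $T$-like groups, which we have not considered.
\end{remark}

\end{document}
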